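\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\setlist{nosep,topsep=1ex}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\tOh}{\tilde{\mathcal O}}

\title{A Short Proof for Second (s,t)-mincut\\ and the Role of Transitive Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a graph with $n$ vertices, $m$ edges, a source $s$ and a sink $t$. We revisit the main results of Baswana, Bhanja, and Roy [ESA 2025] on its $(s,t)$-cuts.

\noindent\textbf{1. Second (s,t)-mincut:} Their main theorem states that $\tOh(\sqrt n)$ maximum flow computations suffice to find an $(s,t)$-cut of second minimum capacity in a directed graph. We derive it from the same global mincut algorithm that they use, by three short lemmas. The proof needs no submodularity and no case analysis on the number of $(s,t)$-mincuts.

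\noindent\textbf{2. A correction:} Our algorithm also computes one transitive reduction, in $\Oh(\min\{mn,n^{2.38}\})$ time. The earlier proof charges $\Oh(m)$ time for the corresponding step, and we do not achieve that bound. We show that the earlier step fails on a five-vertex graph, and that any replacement running in $\Oh(m^{2-\delta})$ time would refute the All-Nodes $k$-Cycle hypothesis.

\noindent\textbf{3. Sensitivity oracle:} Their other main result is a dual edge sensitivity oracle for simple graphs, with space and query time $\Oh(\min\{m,n^{1.5}\})$. We give a short proof of the same bounds for any constant number of edge failures and insertions.
\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a directed graph with $n$ vertices, $m$ edges, non-negative capacities $w(e)$, a source $s$ and a sink $t$. A \emph{cut} is a set $C$ with $\emptyset\ne C\subsetneq V$. Its capacity $c(C)$ is the total capacity of the edges leaving it. A \emph{global mincut} minimizes $c$ over all cuts. An \emph{$(s,t)$-cut} contains $s$ and avoids $t$, and an \emph{$(s,t)$-mincut} is one of least capacity, which we denote by $\lambda$. A \emph{second $(s,t)$-mincut} is an $(s,t)$-cut whose capacity is least subject to exceeding $\lambda$.

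Baswana, Bhanja, and Roy \cite{BBR} have two main results: an algorithm for second $(s,t)$-mincut and a sensitivity oracle for $(s,t)$-mincut. For each, we describe the earlier work and then state what we prove.

\subsection{Algorithm for Second (s,t)-mincut}
Picard and Queyranne \cite{PQ} described all $(s,t)$-mincuts through the strongly connected components (SCCs) of the residual graph. Vazirani and Yannakakis \cite{VY} computed a second $(s,t)$-mincut with $\Oh(n^2)$ maximum flows. Theorem~1 of \cite{BBR} lowers this number to $\tOh(\sqrt n)$, by a reduction to the global mincut algorithm of Cen et al.\ \cite{Cen}.\footnote{$\tOh$ suppresses polylogarithmic factors. Integer capacities are polynomially bounded, as in \cite{Cen}, on which both \cite{BBR} and this paper rely. Theorem~\ref{thm:equiv} has no such restriction.} We know of no other proof of that theorem. We prove it here, and also state the time spent outside the flow computations.

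\begin{theorem}[Second $(s,t)$-mincut algorithm]\label{thm:main}
In a directed graph with integer capacities, a second $(s,t)$-mincut can be found with high probability, if one exists, using $\tOh(\sqrt n)$ maximum flow computations on graphs with $\Oh(n)$ vertices and $\Oh(m)$ edges. The remaining work takes $\tOh(m\sqrt n)+\Oh(\min\{mn,n^{2.38}\})$ time.
\end{theorem}

Call an edge $(x,y)$ of a directed acyclic graph (DAG) without parallel edges \emph{irreducible} if it is the only path from $x$ to $y$. These edges form the \emph{transitive reduction} of the DAG. Theorem~\ref{thm:main} follows from the next result, in which all reductions are deterministic and capacities may be real.

\begin{theorem}[Equivalence]\label{thm:equiv}
The following hold with $\Oh(m)$ additional time and with calls on graphs that have $\Oh(n)$ vertices and $\Oh(m)$ edges.
\begin{enumerate}
\item Finding a second $(s,t)$-mincut reduces to finding one maximum flow, one global mincut, and one lightest irreducible edge of a DAG with positive capacities.
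\item Each of the last two problems reduces to finding one second $(s,t)$-mincut.
\end{enumerate}
\end{theorem}

By the second assertion, any proof of Theorem~\ref{thm:main} must cite or supply a global mincut algorithm as good as that of \cite{Cen}. Fleischmann, Li, Saranurak, and Wang \cite{FLSW} recently computed a global mincut in $m^{1+o(1)}$ time with high probability. With their algorithm and the maximum flow algorithm of \cite{vdB}, the first assertion gives total time $m^{1+o(1)}+\Oh(\min\{mn,n^{2.38}\})$.

\subsection{The Cost of Irreducible Edges}
Theorem~2 of \cite{BBR} asserts the reduction of Theorem~\ref{thm:equiv}(1) \emph{without} the irreducible edge. We do not prove that stronger assertion. Its proof has a gap, and the following problem stands in the way of a repair.

In \emph{All-Nodes $k$-Cycle}, the vertices of a directed graph are partitioned into $V_1,\dots,V_k$, and each edge goes from some $V_i$ to $V_{i+1}$, with indices modulo $k$. The task is to decide whether every vertex of $V_1$ lies on a $k$-cycle. Abboud, Dalirrooyfard, Li, and Vassilevska Williams \cite{ADLV} hypothesize that there is no $\delta>0$ such that the problem can be solved for all $k\ge3$ in $\Oh(n^{2-\delta})$ time on sparse graphs ($m=n^{1+o(1)}$). We take the hypothesis to cover randomized algorithms.

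\begin{theorem}[Barrier]\label{thm:hard}
All-Nodes $k$-Cycle reduces in linear time to deciding whether a directed graph with capacities in $\{1,2\}$, given with a maximum flow, has an $(s,t)$-cut of capacity $\lambda+1$. Hence, under the hypothesis, there is no $\delta>0$ such that a second $(s,t)$-mincut can be found in $\Oh(m^{2-\delta})$ time.
\end{theorem}

\begin{remark}[Comparison with Theorem 1 of \cite{BBR}]\label{rem:strength}
That theorem is stated in terms of $n$ and the number of maximum flows, and Theorem~\ref{thm:main} proves it as stated. It also holds as a bound on total time in terms of $n$: our remaining work is $\tOh(n^{2.5})$, and a maximum flow on $n$ vertices takes $\Omega(n^2)$ time in the worst case. A stronger reading asks for total time $\tOh(\sqrt n\cdot MF(m,n))$ at every density, where $MF(m,n)$ is the time of one maximum flow. We obtain this for $m\ge n^{1.88}$, and also when the residual graph has $\Oh(\sqrt n)$ SCCs, but not in general. In general it would refute the hypothesis, because $MF(m,n)=m^{1+o(1)}$ \cite{vdB}.
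\end{remark}

\subsection{Sensitivity Oracle for Simple Graphs}
A sensitivity oracle reports an $(s,t)$-mincut after a few edges fail or are inserted. For simple (undirected, unweighted) graphs and two edges, Theorems~5 and~6 of \cite{BBR} give space and query time $\Oh(\min\{m,n^{1.5}\})$, and construction time $\Oh(m)$ from a maximum flow. Their proof uses a structure for all $(s,t)$-cuts of capacity $\lambda+1$, built with dominator trees. Since $\lambda<n$, both theorems follow from the case $k=2$ below.

\begin{theorem}[Sensitivity oracle]\label{thm:oracle}
Let $G$ be a simple graph, let $k\ge1$, and put $\mu=\min\{m,\,n\sqrt\lambda+kn\}$. From an integral maximum flow, one can build in $\Oh(m)$ time a data structure of size $\Oh(\mu)$ with the following property. After any $k$ or fewer edge failures and insertions, it reports an $(s,t)$-mincut and the edges of that cut in $\Oh(k(\mu+k))$ time.
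\end{theorem}

\section{Organization of this Paper}
Section~\ref{sec:prelim} fixes notation and states the results we cite. Section~\ref{sec:overview} outlines the proofs and the origin of their ideas. Section~\ref{sec:limit} explains the gap and proves Theorem~\ref{thm:hard}. Section~\ref{sec:main} proves Theorems~\ref{thm:main} and~\ref{thm:equiv}, and Section~\ref{sec:oracle} proves Theorem~\ref{thm:oracle}. The last three sections are independent of one another.

\section{Preliminaries}\label{sec:prelim}
We assume $m=\Omega(n)$; otherwise, read $m+n$ for $m$. We use the following notation.
\begin{itemize}
\item $\overline C=V\setminus C$, and $c(C,H)$ is the capacity of $C$ in a graph $H$.
\item A cut $C$ \emph{subdivides} a set that meets both $C$ and $\overline C$.
\item $f$ is a maximum $(s,t)$-flow in $G$. Its net flow out of every $(s,t)$-cut is $\lambda$ \cite{FF}.
\item For each edge $e=(u,v)$ of $G$, the \emph{residual graph} $G^f$ has an edge $(u,v)$ of capacity $w(e)-f(e)$ and an edge $(v,u)$ of capacity $f(e)$. Edges of capacity zero are dropped.
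\item The \emph{condensation} of a directed graph is the DAG obtained by contracting each SCC to a node and merging parallel edges, adding their capacities. It can be computed in linear time.
\end{itemize}

\begin{fact}[Theorem 2.1 of the arXiv version of \cite{Cen}, with parameter $\sqrt n$]\label{fact:global}
In a directed graph with integer capacities, a global mincut can be found with high probability using $\tOh(\sqrt n)$ maximum flows on graphs with $\Oh(n)$ vertices and $\Oh(m)$ edges, and $\tOh(m\sqrt n)$ additional time.
\end{fact}

\begin{fact}[\cite{AGU,CW}]\label{fact:tr}
The irreducible edges of a DAG with $q$ nodes and $m$ edges can be listed in $\Oh(qm)$ time by graph searches, or in $\Oh(q^{2.38})$ time by matrix multiplication.
\end{fact}

The last fact is needed only for the sensitivity oracle.

\begin{fact}[\cite{NI}]\label{fact:ni}
Given an undirected unweighted graph and an integer $j\ge1$, one can select at most $jn$ edges in linear time so that, for every cut, either all of its edges or at least $j$ of them are selected.
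\end{fact}

\section{An Overview of Our Results and Techniques}\label{sec:overview}
\paragraph{Second (s,t)-mincut:}
The proof in \cite{BBR} first treats graphs with exactly two $(s,t)$-mincuts, and then graphs with exactly one. It reaches general graphs by uncrossing cuts and building a contracted graph for each node of the Picard--Queyranne DAG. Cuts that subdivide no node are left to a citation of \cite{VY}.

We begin by adding heavy edges into $s$ and out of $t$ in the whole residual graph. After that the terminals play no role, and the task is to find a cut of least positive capacity. Any cut of positive capacity either subdivides an SCC or has an irreducible edge of the condensation leaving it. Conversely, a subdivision of an SCC, or an irreducible edge, extends to a cut at no extra cost: add everything downstream of it. These two observations are the core of the proof.

The use of residual SCCs goes back to \cite{PQ}. The distinction between cuts that do and do not subdivide an SCC is due to \cite{VY}, as reported in \cite{BBR}. Computing global mincuts inside SCCs is the idea of \cite{BBR}, who also use heavy edges within the two terminal nodes. We contribute the direct argument of Lemma~\ref{lem:cand}, including the role of irreducible edges, and the single global mincut call of Lemma~\ref{lem:one}.

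\paragraph{Sensitivity oracle:}
We store an acyclic maximum flow, together with the edges that Fact~\ref{fact:ni} selects from the rest of the graph. A query runs a few augmentations in this subgraph. The ingredients are known. The bound on the number of flow edges is due to Galil and Yu \cite{GY}; see also \cite{KL,RSW} for the counting argument that we repeat. Karger and Levine \cite{KL} search for augmenting paths among the flow edges and spanning forests of the unused edges.

\section{Limitation of the Existing Reduction}\label{sec:limit}
Suppose that a second $(s,t)$-mincut subdivides no node of the Picard--Queyranne DAG. Appendix~D.3 of the arXiv version of \cite{BBR} handles this case in $\Oh(m)$ time using an edge of least capacity in the DAG, and attributes the step to \cite{VY}. Our comments concern the step as it is used in \cite{BBR}; we have not checked its wording in \cite{VY}.

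Take five vertices $s,t,x,y,z$. Give capacity $10$ to $(x,y)$ and $(y,z)$, and to $(s,v)$ and $(v,t)$ for each $v\in\{x,y,z\}$. Give capacity $1$ to $(x,z)$. The $(s,t)$-cuts $\{s\}\cup X$ have the following capacities.
\[
\begin{array}{c|cccccccc}
X&\emptyset&\{z\}&\{y,z\}&\{x,y,z\}&\{y\}&\{x,z\}&\{x\}&\{x,y\}\\\hline
\text{capacity}&30&30&30&30&40&40&41&41
\end{array}
\]
The maximum flow uses only the three paths $s,v,t$. The residual graph is acyclic and is itself the Picard--Queyranne DAG. Its unique lightest edge is $(x,z)$. Yet there is no $(s,t)$-cut of capacity $\lambda+1$, and no second $(s,t)$-mincut separates $x$ from $z$. The cause is the path $x,y,z$ that runs alongside this edge. The next proof shows that recognizing this situation is at least as hard as All-Nodes $k$-Cycle.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Give capacity $2$ to every edge of the instance. For each $v\in V_1$, create a vertex $v'$, redirect the edges entering $v$ to $v'$, and add an edge $(v,v')$ of capacity $1$. Then $v$ lies on a $k$-cycle of the instance exactly when some path of capacity-$2$ edges leads from $v$ to $v'$. Add isolated vertices $s$ and $t$, so that $\lambda=0$ and the zero flow is maximum.

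If an $(s,t)$-cut has capacity $1$, then the only edge leaving it is some $(v,v')$. So there is no such path, and $v$ lies on no $k$-cycle. Conversely, suppose $v\in V_1$ lies on no $k$-cycle. Let $X$ be the set of vertices reachable from $v$ along capacity-$2$ edges. It does not contain $v'$. It contains no vertex of $V_1$ besides $v$, because no edge enters $V_1$. Thus only $(v,v')$ leaves $\{s\}\cup X$, and this cut has capacity $1$.
\end{proof}

\begin{remark}
Two further statements rest on the same step and would also refute the hypothesis. One is the $\Oh(m)$-time algorithm for $(s,t)$-cuts of capacity $\lambda+1$ in directed multi-graphs \cite[Theorem~3]{BBR}. The other is the almost-linear time bound for second $(s,t)$-mincut that the introduction of \cite{FLSW} deduces from \cite{BBR}. The global mincut theorem of \cite{FLSW} is not affected.
\end{remark}

\section{Algorithm for Computing Second (s,t)-mincut}\label{sec:main}

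\subsection{Removing the Terminals}
\paragraph{Construction of $R$:} Let $W=1+\sum_{e\in E}w(e)$. Obtain $R$ from $G^f$ by adding edges $(v,s)$ for all $v\ne s$ and $(t,v)$ for all $v\ne t$, each of capacity $W$. Write $r(A,B)$ for the total capacity of the edges of $R$ from $A$ to $B$, and put $r(C)=r(C,\overline C)$.

\begin{lemma}\label{lem:R}
If $C$ is an $(s,t)$-cut, then $r(C)=c(C)-\lambda<W$. Every other cut has $r(C)\ge W$.
\end{lemma}
\begin{proof}
No added edge leaves an $(s,t)$-cut $C$. So $r(C)$ equals $c(C)$, minus the flow leaving $C$, plus the flow entering $C$. This is $c(C)-\lambda$. Any other cut avoids $s$ or contains $t$, and in either case an added edge leaves it.
\end{proof}

\subsection{Cuts of Least Positive Capacity}
This subsection applies to any directed graph $R$ with positive capacities. Let $\mathcal D$ be its condensation.

\begin{definition}[Candidate]
A \emph{candidate} is a pair $(A,B)$ of disjoint nonempty vertex sets such that
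\begin{enumerate}[label=(\roman*)]
\item $A\cup B$ is an SCC of $R$, or
\item $A$ and $B$ are SCCs of $R$, and $(A,B)$ is an irreducible edge of $\mathcal D$.
\end{enumerate}
Its \emph{value} is $r(A,B)$, which is positive in both cases.
\end{definition}

\begin{lemma}\label{lem:cand}
The least positive capacity of a cut in $R$ equals the least value of a candidate. More precisely:
\begin{enumerate}
\item For every cut $C$ with $r(C)>0$, some candidate has $A\subseteq C$ and $B\subseteq\overline C$, and hence $r(A,B)\le r(C)$.
\item For every candidate $(A,B)$, we have $r(A\cup Z)=r(A,B)$, where $Z$ is the set of vertices outside $A\cup B$ that are reachable from $A\cup B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $C$ subdivides an SCC $K$, take $(K\cap C,K\setminus C)$. Otherwise $C$ is a union of nodes of $\mathcal D$, and some edge $(P,Q)$ of $\mathcal D$ leaves it. Take a path from $P$ to $Q$ in $\mathcal D$ with the most edges. All its edges are irreducible, since in a DAG any other edge could be replaced to give a longer path. One of them leaves $C$, and it is the required candidate.

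(2) No walk leaves $A\cup B$ and then returns to it. For type (i), this holds because $A\cup B$ is an SCC. For type (ii), such a walk would give $\mathcal D$ a cycle or a second path from $A$ to $B$. Hence no edge goes from $Z$ to $B$. By the definition of $Z$, no edge leaves $A\cup B\cup Z$. So the edges leaving $A\cup Z$ are exactly those from $A$ to $B$.
\end{proof}

\subsection{Algorithm Using One Global Mincut Computation}
We return to the graph $R$ built from $G^f$. No edge of $R$ leaves an $(s,t)$-mincut, so the edge $(t,s)$ joins two different SCCs. Thus $\mathcal D$ has at least two nodes and at least one edge.

\paragraph{Construction of $H$:} Delete from $R$ all edges between different SCCs. Choose a \emph{representative} vertex in each SCC, and join the representatives by a directed cycle whose edges have capacity $W$.

\begin{lemma}\label{lem:one}
Let $Y$ be a global mincut of $H$, and let $(A,B)$ be a candidate of type (i) with value less than $W$. Then $Y$ subdivides an SCC of $R$, and every such SCC $K$ satisfies $r(K\cap Y,K\setminus Y)\le r(A,B)$.
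\end{lemma}
\begin{proof}
Add all vertices outside $A\cup B$ to whichever of $A$ and $B$ contains the representative of $A\cup B$. This gives a cut of $H$ with capacity $r(A,B)$, so $c(Y,H)\le r(A,B)<W$. Therefore all representatives lie on one side of $Y$, and $Y$ subdivides the SCC of any vertex on the other side. Since $H$ keeps all edges inside $K$, we have $r(K\cap Y,K\setminus Y)\le c(Y,H)$.
\end{proof}

\paragraph{Algorithm:}
\begin{enumerate}
\item Compute a maximum flow $f$, and build $R$, $\mathcal D$ and $H$.
\item Compute a global mincut $Y$ of $H$. If $Y$ subdivides an SCC of $R$, choose one such SCC $K$ and record the candidate $(K\cap Y,K\setminus Y)$.
\item Record a lightest irreducible edge of $\mathcal D$ as a candidate.
\item Let $(A,B)$ be a recorded candidate of least value. If $r(A,B)<W$, return the cut $A\cup Z$ of Lemma~\ref{lem:cand}(2). Otherwise report that there is no second $(s,t)$-mincut.
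\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}(1)]
Let $\Delta$ be the least positive capacity of a cut in $R$. By Lemma~\ref{lem:cand}, it is also the least value of a candidate. If $\Delta\ge W$, then every $(s,t)$-cut of $G$ has capacity $\lambda$ by Lemma~\ref{lem:R}, and Step~4 reports correctly. If $\Delta<W$, then a candidate of value $\Delta$ is recorded, either in Step~2 (by Lemma~\ref{lem:one}) or in Step~3. The returned cut has capacity $\Delta$ in $R$, so it is a second $(s,t)$-mincut of $G$ by Lemma~\ref{lem:R}. Building the three graphs and finding $Z$ take $\Oh(m)$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $f$ to be integral. Then $H$ has $n$ vertices, $\Oh(m)$ edges, and integer capacities of at most $W$. Use Fact~\ref{fact:global} in Step~2 and Fact~\ref{fact:tr} in Step~3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}(2)]
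Delete the edges of capacity zero from the given graph, and add isolated vertices $s$ and $t$. A second $(s,t)$-mincut then has the form $\{s\}\cup X$, where $X$ is a cut of least positive capacity in the given graph.

If that graph is strongly connected, all its cuts have positive capacity, so $X$ is a global mincut. If it is not, an SCC with no outgoing edge is a global mincut, and no call is needed.

If the graph is a DAG, its candidates are its irreducible edges. By Lemma~\ref{lem:cand}, each of them has capacity at least $c(X)$, and one of them leaves $X$. This edge is therefore the only edge leaving $X$, and it is a lightest irreducible edge.
\end{proof}

\section{Sensitivity Oracle for (s,t)-mincuts}\label{sec:oracle}
In this section $G$ is a simple graph and $f$ is integral. Direct each edge that carries flow along its flow.

\paragraph{Construction of $S$:} First remove all cycles from $f$ by a depth-first search. When an edge closes a cycle with the stack, delete that cycle and pop the stack back to the head of the edge. The popped vertices may be entered again, and then resume their edge lists where they stopped. Each edge is scanned once, and the head of every surviving edge finishes before its tail. So in $\Oh(m)$ time we obtain an acyclic flow of value $\lambda$, and we split its edge set $F$ into $\lambda$ edge-disjoint $(s,t)$-paths.

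Let $S$ be the graph on $V$ that consists of $F$ and the edges selected from $G\setminus F$ by Fact~\ref{fact:ni} with $j=k+1$. The oracle stores $S$ and the $\lambda$ paths.

\begin{lemma}\label{lem:S}
The graph $S$ has at most $2n\sqrt\lambda+(k+1)n$ edges. For every $(s,t)$-cut $C$, either $S$ contains all edges of $G$ that cross $C$, or $c(C,S)\ge\lambda+k+1$.
\end{lemma}
\begin{proof}
Number the vertices in a topological order of $F$, and let the length of an edge be the difference between the numbers of its ends. Each of the $\lambda$ paths has length less than $n$, so at most $n\sqrt\lambda$ edges of $F$ are longer than $\sqrt\lambda$. Since $G$ is simple, at most $n\sqrt\lambda$ edges have length at most $\sqrt\lambda$. This gives the size bound. The second claim follows from Fact~\ref{fact:ni}, because at least $\lambda$ edges of $F$ cross $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
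The bounds on space and construction time have just been shown. Suppose $a$ edges fail and $b$ edges are inserted, where $a+b\le k$. Let $G'$ and $S'$ be the updated versions of $G$ and $S$. At least $\lambda-a$ stored paths survive, and the maximum flow value in $S'$ is at most $\lambda+b$. So at most $k$ augmentations and one final search give an $(s,t)$-mincut $C$ of $S'$ and its edges. This takes $\Oh(k(\mu+k))$ time.

We have $c(C,S)\le c(C,S')+a\le\lambda+k$. By Lemma~\ref{lem:S}, the same edges cross $C$ in $S$ and in $G$, and hence also in $S'$ and in $G'$. Since $S'$ is a subgraph of $G'$, the cut $C$ is an $(s,t)$-mincut of $G'$.
\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{ADLV} A.~Abboud, M.~Dalirrooyfard, R.~Li, and V.~Vassilevska Williams. On diameter approximation in directed graphs. In \emph{ESA}, 2023. arXiv:2307.07583.
\bibitem{AGU} A.~V. Aho, M.~R. Garey, and J.~D. Ullman. The transitive reduction of a directed graph. \emph{SIAM J. Comput.}, 1(2):131--137, 1972.
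\bibitem{BBR} S.~Baswana, K.~Bhanja, and A.~Roy. Faster algorithm for second (s,t)-mincut and breaking quadratic barrier for dual edge sensitivity for (s,t)-mincut. In \emph{ESA}, 2025. Theorem numbers refer to arXiv:2507.01366.
\bibitem{vdB} J.~van den Brand, L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg, S.~Sachdeva, and A.~Sidford. A deterministic almost-linear time algorithm for minimum-cost flow. In \emph{FOCS}, 2023.
\bibitem{Cen} R.~Cen, J.~Li, D.~Nanongkai, D.~Panigrahi, K.~Quanrud, and T.~Saranurak. Minimum cuts in directed graphs via partial sparsification. In \emph{FOCS}, 2021. arXiv:2111.08959.
\bibitem{CW} D.~Coppersmith and S.~Winograd. Matrix multiplication via arithmetic progressions. \emph{J. Symbolic Comput.}, 9(3):251--280, 1990.
\bibitem{FLSW} H.~Fleischmann, J.~Li, T.~Saranurak, and B.~Wang. Directed global minimum cut in almost-linear time. arXiv:2610.10898, 2026.
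\bibitem{FF} L.~R. Ford and D.~R. Fulkerson. Maximal flow through a network. \emph{Canad. J. Math.}, 8:399--404, 1956.
\bibitem{GY} Z.~Galil and X.~Yu. Short length versions of Menger's theorem. In \emph{STOC}, 1995.
\bibitem{KL} D.~R. Karger and M.~S. Levine. Finding maximum flows in undirected graphs seems easier than bipartite matching. In \emph{STOC}, 1998.
\bibitem{NI} H.~Nagamochi and T.~Ibaraki. A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph. \emph{Algorithmica}, 7:583--596, 1992.
\bibitem{PQ} J.-C. Picard and M.~Queyranne. On the structure of all minimum cuts in a network and applications. \emph{Math. Programming Studies}, 13:8--16, 1980.
\bibitem{RSW} A.~Rubinstein, T.~Schramm, and S.~M. Weinberg. Computing exact minimum cuts without knowing the graph. In \emph{ITCS}, 2018.
\bibitem{VY} V.~V. Vazirani and M.~Yannakakis. Suboptimal cuts: their enumeration, weight and number. In \emph{ICALP}, 1992.
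\end{thebibliography}
}
\end{document}
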